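\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{m}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Hp}{H_\parallel}
\newcommand{\Om}{\Omega_m}
\newcommand{\OL}{\Omega_\Lambda}

\title{A sharp limit on inhomogeneous pressure Stephani models
as an alternative to dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the whole family of Stephani universes, with no symmetry, no equation
of state and an arbitrarily placed comoving observer. We show that the angular
diameter distance and the radial expansion rate, as functions of redshift and
direction, determine the spacetime inside the past light cone up to exactly one
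constant $\beta$. If they take flat Friedmann values along four lines of sight
not lying on a circle, the universe belongs to the subclass $k(t)=\beta a(t)$.
The constant drops out at the maximum of the angular diameter distance, so the
pressure there is an observable. As a result, no Stephani universe with
non-negative pressure reproduces the $\Lambda$CDM data. We find the sharp
threshold: for $\Om=0.3$ these data are compatible with $p\ge w_0\varrho$ if and
only if $w_0\le w_c\simeq-0.118$. The extremal model is unique and explicit. It
has no cosmological constant and obeys the strong and dominant energy conditions
throughout the causal past of the observer. The redshift drift at a single
redshift removes the degeneracy. Finally, for a central observer in the subclass
$k=\beta a$ with an arbitrary equation of state, non-negative pressure implies
two bounds on $\beta$ which need no fit. Evaluated on DESI DR2 distances and the
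CMB acoustic angle, they conflict by more than five standard deviations.
\end{abstract}

\maketitle

\section{Introduction}

A large-scale inhomogeneity changes the relation between distance and redshift,
and it has often been proposed as a substitute for dark energy. Two families of
exact solutions are usually called upon. In the Lema\^itre-Tolman-Bondi (LTB)
models the density varies in space and the pressure vanishes. In the Stephani
models \cite{stephani,exact} the density is uniform and the pressure varies.

For LTB models the inverse problem is well understood. They can be reconstructed
from observations \cite{MHE}, and one of them reproduces both the distances and
the radial expansion rate of $\Lambda$CDM with dust alone \cite{KL,DGOU}. In a
general spacetime these data therefore do not imply a negative pressure (see also
Ref.~\cite{heinesen}).

Stephani models have instead been tested one ansatz at a time. Spherically
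symmetric examples were given in Refs.~\cite{dab93,dab95} and compared with
supernovae in Ref.~\cite{DH}. In Ref.~\cite{BC} a two-parameter family admitting
isotropic radiation was studied for all observer positions. Much attention went
to the Models II, whose curvature index and scale factor obey $k=\beta a$
\cite{SJ,GSS}. In Ref.~\cite{BDDPP}, which is our starting point, they were
fitted to supernovae, baryon acoustic oscillations (BAO), the shift parameter
and simulated redshift drift data. The equation of state at the center was taken
constant or step-like. The fit required $-0.08\lesssim w\lesssim0.3$ there, and
the authors judged this subclass presumably ruled out. In Ref.~\cite{ong} another
ansatz was also found to conflict with the data. These works leave open whether a
different choice of the free functions, a different observer, or a model without
symmetry would do better, and how large the departure from dust really has to be.

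In this paper we answer these questions by solving the inverse problem for the
general Stephani universe. Several known ideas enter. The maximum of the angular
diameter distance was used in Ref.~\cite{hellaby} to measure the enclosed mass in
LTB models. The focusing equation \cite{sachs} gives $\varrho+p$ from light cone
data in any perfect fluid spacetime with negligible null shear, as exploited in
Ref.~\cite{KH}. Conformal rescalings of Friedmann models, which leave light rays
unchanged, appear in Refs.~\cite{BC,visser}. The description of spheres by
five-dimensional vectors is classical \cite{HJ}. To our knowledge the
reconstruction, its uniqueness and the pressure bounds are new. The main
statements are labelled (A)--(F).

In Sec.~\ref{models} we find the light cones of the general model. In
Sec.~\ref{modelII} we determine all models which share the same data and show how
the Models II arise. In Sec.~\ref{tests} we derive the constraints on the
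pressure, and in Sec.~\ref{numbers} we evaluate them. Sec.~\ref{conclusion}
contains our conclusions. Two inequalities are proved in the Appendix.

\section{Light cones in inhomogeneous pressure cosmology}
\label{models}

Let ${\cal Q}$ be the five-dimensional space of functions
$q=\alpha+2\mathbf{b}\cdot\bx+\gamma|\bx|^2$ on Euclidean space. It carries a
scalar product of signature $(-++++)$, defined by
\be
(q,q)=|\nabla q|^2-4\gamma q=4(|\mathbf{b}|^2-\alpha\gamma).
\ee
A conformal map $\phi$ of space acts on ${\cal Q}$ by
$q\mapsto(q\circ\phi)/|d\phi|$, where $|d\phi|$ is its linear magnification. Up
to an overall sign, every isometry of ${\cal Q}$ arises in this way \cite{HJ}.

We put $c=1$, let the time $\tau$ increase towards the past, and denote
$\partial/\partial\tau$ by a prime. Every conformally flat, expanding perfect
fluid solution is locally of the Stephani form \cite{stephani,exact}
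\be
\label{met}
ds^2=\frac{-v^2d\tau^2+d\bx^2}{\psi^2},\qquad \psi'=Hv .
\ee
Here $\psi(\tau)$ is an arbitrary curve in ${\cal Q}$ and $H(\tau)$ is an
arbitrary expansion rate, so that $v(\tau)\in{\cal Q}$ too. The fluid stays at
fixed $\bx$. With the lapse $N=v/\psi$, its density and pressure follow from
\be
\label{einstein}
W\equiv\frac{8\pi G}{3}\varrho=H^2-(\psi,\psi),\quad
\varrho'=3HN(\varrho+p).
\ee
Any cosmological constant is included in $\varrho$ and $p$. The spherically
symmetric models have $\psi=(1+\frac14k|\bx|^2)/a$.

The observation takes place at $\tau=0$. We consider its causal past back to some
slice, and assume that \eqref{met} covers this region with $\psi$, $v$, $H$ and
$\varrho+p$ positive. As in Ref.~\cite{BDDPP}, the observer and the sources are
comoving. We write $E=1+z$, and $d\ell=Nd\tau$ for the proper length along a ray.
By the \emph{data} we mean the angular diameter distance $d_A$ and the radial
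expansion rate
\be
\Hp=\frac1E\frac{dz}{d\ell},
\ee
assumed positive, as functions of $z$ and of the direction of observation
$\bn_0$. Supernovae measure $E^2d_A$. Since the flow is shear-free, the
Alcock-Paczy\'nski test \cite{AP} measures $Ed_A\Hp$.

Light rays are generated by the Hamiltonian $v\omega$, where $\omega\bn$ is the
wave covector and $|\bn|=1$. Thus
\be
\label{rays}
\bx'=v\bn,\quad \bn'=-\nabla v+(\bn\cdot\nabla v)\bn,\quad
\frac{\omega'}{\omega}=-\bn\cdot\nabla v,
\ee
and $E=\psi\omega$ if $\omega$ is suitably normalized. Expand $v$ about a point
$\bc(\tau)$,
\be
v=v(\bc)+\bg\cdot(\bx-\bc)+v_2|\bx-\bc|^2 .
\ee
Substitution shows that \eqref{rays} is solved by $\bx=\bc+r\bn$ with
\be
\label{sphere}
\bc'=r\bg,\quad r'=v(\bc)+v_2r^2,\quad \bn'=-\bg+(\bg\cdot\bn)\bn .
\ee
Initially $r=0$, $\bn=\bn_0$, and $\bc$ is the position of the observer. The
light cone therefore meets each slice in a sphere. These spheres are nested
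because $v>0$.

By the last equation in \eqref{sphere}, the map $\bn_0\mapsto\bn$ is conformal.
Its linear magnification $J$ obeys $J'=(\bg\cdot\bn)J$, and $d_A=rJ/\psi$. For
the transverse distance $M=Ed_A=\omega rJ$ we get
\be
\label{Mp}
\frac{M'}{M}=\frac{r'}{r}-2v_2r .
\ee
Neither this equation nor the initial value of $M/r$ contains $\bn_0$, so $M$
depends on $\tau$ alone.

For $\tau>0$ the functions
\be
\sigma=\frac{|\bx-\bc|^2-r^2}{2r},\quad e^0=\sigma+r,\quad \mathbf{e}=\bx-\bc
\ee
form an orthonormal basis of ${\cal Q}$, with $e^0$ timelike. The interior of the
cone is $\sigma<0$. From \eqref{sphere} and \eqref{Mp},
\bea
&&(M\sigma)'=-Mv,\label{key}\\
&&(e^0)'=-\bg\cdot\mathbf{e}-\frac{r'}{r}\sigma,\qquad
\mathbf{e}'=-\bg e^0+\bg\sigma .\label{ep}
\eea
Let $U(\tau)$, with $U(0)=1$, be the Lorentz matrix which propagates the linear
system $(y^0)'=-\bg\cdot\mathbf{y}$, $\mathbf{y}'=-\bg y^0$. The vector
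$(1,\bn)/J$ solves this system, so $(1,\bn)=JU(1,\bn_0)$. Define
$f^a=(U^{-1})^a{}_be^b$, $a=0,\dots,3$. On the cone $f^a=rJ\,(1,\bn_0)^a$, and by
\eqref{ep} each $(f^a)'$ is proportional to $\sigma$.

We now expand in the orthonormal basis $(f^a,\sigma)$,
\be
\label{expand}
\psi=A_af^a-\kappa\sigma,\qquad v=B_af^a-\frac{M'}{M}\sigma .
\ee
The last coefficient follows from \eqref{key} and $(\sigma,\sigma')=0$. Equation
\eqref{key} and orthonormality then give
\be
\label{frame}
\sigma'=-B_af^a,\qquad (f^a)'=B^a\sigma ,
\ee
with indices raised by the Minkowski metric. The components of $\psi'=Hv$ are
\be
\label{comp}
A_a'=-\Theta B_a,\quad \kappa'=A_aB^a+H\frac{M'}{M},\quad
\Theta\equiv\kappa-H .
\ee
Restricted to the cone, \eqref{expand} reads
\be
\label{dipole}
\frac1{d_A}=A_0+\mathbf{A}\cdot\bn_0,\qquad
\frac N{d_A}=B_0+\mathbf{B}\cdot\bn_0 .
\ee
Hence $d\ln d_A/d\ell=\Theta(\tau)$ on every ray, and the observable
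\be
\label{P}
P\equiv E^2\Hp\,\partial_zd_A=M\Theta
\ee
is a function of $\tau$, equal to one at the observer. Differentiating $W$ in
\eqref{einstein} gives $4\pi GN(\varrho+p)=H'-(\psi,v)$. With \eqref{expand} and
\eqref{comp} this becomes the focusing equation
\be
\label{focus}
P'=-4\pi G(\varrho+p)NM .
\ee
In particular $P$ is strictly decreasing. We have shown the following.

\medskip
\noindent{\bf (A)} \emph{In any Stephani universe, the level sets of the
observable $P$ on the light cone are its sections of constant density. On each of
them $(1+z)d_A$ is the same in all directions, and $1+z$ is exactly a monopole
plus a dipole.}
\medskip

The dipole property was found for a special subclass in Ref.~\cite{BC}.

Let $\langle\cdot\rangle$ be the average over $\bn_0$ at fixed $\tau$, and define
\be
R^2=\langle d_A^2\rangle,\qquad \bar\ell\,'=\langle Nd_A^2\rangle/R^2 .
\ee
An elementary integration of \eqref{dipole} gives $R^2=-1/A_aA^a$.
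Differentiating this identity with respect to $A_a$ in the direction $B_a$ gives
$\bar\ell\,'=-R^2A_aB^a$. Thus $(\psi,\psi)=\kappa^2-R^{-2}$. With $y=\kappa/M$,
Eqs.~\eqref{einstein} and \eqref{comp} take the form
\bea
W&=&\frac1{R^2}+\Theta^2-2Py,\label{W}\\
dy&=&-\frac{d\bar\ell}{MR^2}-\frac{\Theta\,dM}{M^2}.\label{dy}
\eea
By (A), the right-hand side of \eqref{dy} is known from the data. So the data fix
$y$ up to an additive constant, and then $\varrho$ and $p$ follow from \eqref{W}
and \eqref{focus}.

\section{Degeneracy of the data and Models II}
\label{modelII}

This constant corresponds to an exact deformation. For any number $\beta$ put
\be
\label{deform}
\tilde\psi=\psi+\tfrac12\beta M\sigma,\qquad \tilde v=v,\qquad
\tilde H=H-\tfrac12\beta M .
\ee
By \eqref{key}, $\tilde\psi'=\tilde H\tilde v$, so this is again a Stephani
universe. It is smooth at $\tau=0$ because $M/r$ is smooth by \eqref{Mp}. For
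$\beta\le0$ it is regular wherever the original one is inside the cone, since
$\tilde\psi\ge\psi$ and $\tilde H\ge H$ there. For $\beta>0$ one has to require
$\tilde\psi>0$ and $\tilde H>0$. The rays depend only on $v$, and
$\tilde\psi=\psi$ on the cone. The data are therefore unchanged, while
$\tilde y=y-\beta/2$. On the cone,
\be
\label{shift}
\tilde\varrho=\varrho+\frac{3\beta P}{8\pi G},\qquad
\tilde p=p-\frac{3\beta P}{8\pi G}.
\ee

There is no other ambiguity. Take two universes with the same data and label the
slices of both by the value of $P$. Then they have the same $M$, $\Theta$, $d_A$
and $N$, and hence the same $A_a$ and $B_a$. By \eqref{dy} their functions $y$
differ by a constant. We remove it by deforming one of them with $\beta\le0$. Now
all coefficients in \eqref{expand} and \eqref{frame} agree.

The two frames $(f^a,\sigma)$ are orthonormal and solve the same linear system
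\eqref{frame}. The isometry of ${\cal Q}$ which relates them at one time thus
relates them at all times, and it also relates the two triples $(\psi,v,\sigma)$.
Both functions $\psi$ are positive on the cone, so this isometry is induced by a
conformal map of space with no change of sign. That map is an isometry of the
metrics \eqref{met}, and it matches the regions $\sigma\le0$.

\medskip
\noindent{\bf (B)} \emph{Two Stephani universes have the same data if and only
if, inside the light cone, they are related by \eqref{deform} and an isometry
preserving the fluid flow and the directions of observation.}
\medskip

Suppose next that the data agree with those of a Friedmann model along only four
directions, which do not lie on a circle of the sky. On these rays $P$ is the
same monotonic function of $z$. They therefore cross each slice with equal values
of $z$, $d_A$ and $\ell$, and so with equal $N$. The four unit vectors do not lie
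in an affine plane, so \eqref{dipole} forces $\mathbf{A}=\mathbf{B}=0$. Then
$d_A$, $N$ and $E=M/d_A$ are isotropic. The data agree on the whole sky, and (B)
applies.

For a flat Friedmann model with Hubble function $H_F(z)$ we have $v=1$,
$\psi=E(\tau)$ and $M=r=\tau=\chi$, where
\be
\chi(z)=\int_0^z\frac{dz}{H_F},\qquad P=E-\chi H_F .
\ee
Its deformation is
\be
\label{twin}
ds^2=\frac{-d\tau^2+d\bx^2}
{\left[E(\tau)+\frac14\beta(|\bx|^2-\tau^2)\right]^2},\quad
H=H_F-\tfrac12\beta\chi .
\ee
Put $1/a=E-\beta\tau^2/4$ and $dt=-a\,d\tau$. Then \eqref{twin} is
$V^{-2}(-dt^2+a^2d\bx^2)$ with $V=1+\beta a|\bx|^2/4$, which is the Model II
metric of Ref.~\cite{BDDPP}.

\medskip
\noindent{\bf (C)} \emph{If the data are those of a flat Friedmann model along
four directions not on a circle, then the interior of the light cone is the Model
II \eqref{twin} for some $\beta$, and the observer is at its center. Conversely,
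\eqref{twin} has exactly these data for every $\beta\le0$.}
\medskip

Spherical symmetry and the ansatz $k=\beta a$ are thus consequences of the data.
The same is true of the equation of state, once $\beta$ is given.

\section{Observational constraints}
\label{tests}

\begin{center}
a) maximum of the angular diameter distance
\end{center}

By (A), $d_A$ has at most one maximum $d_m(\bn_0)$ on each ray. All these maxima
lie on the slice $P=0$, where the unknown constant drops out of \eqref{W}. Using
also \eqref{focus}, we arrive at the following.

\medskip
\noindent{\bf (D)} \emph{In any Stephani universe, at the maximum of $d_A$,}
\be
\label{max}
\varrho=\frac{3}{8\pi G\langle d_m^2\rangle},\qquad
p=-\varrho-\frac{E^2\Hp^2\,\partial_z^2d_A}{4\pi G\,d_m}.
\ee
\emph{For Friedmann data these are the Friedmann density and pressure. In
particular, no Stephani universe with $p\ge0$ has the data of a dust model with
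$\Lambda>0$ on a redshift range which contains the maximum.}
\medskip

The obstruction also has an integral form without second derivatives. Choose
slices $1$ and $2$ on either side of the maximum, such that
$\Phi=\int_1MP\,d\bar\ell$ vanishes again on slice $2$. This is possible because
$P$ changes sign. If $p\ge w_0\varrho$ on the cone between them, \eqref{focus}
gives $-P'\ge\frac32(1+w_0)WMN$ on every ray. We average with the weight
$d_A^2/R^2$, insert \eqref{W}, and integrate the term $y\,d\Phi$ by parts:
\be
\label{sum}
\frac{2(P_1-P_2)}{3(1+w_0)}\ge
\int_1^2\left[\left(\frac1{R^2}+\Theta^2\right)M\,d\bar\ell+2\Phi\,dy\right].
\ee
Here $w_0>-1$, and $dy$ is given by \eqref{dy}. Every term is observable, and no
isotropy has been assumed.

For $\Lambda$CDM data and $w_0=0$, the right side exceeds the left by
$\frac13\Lambda\int_1^2M\,d\ell$. For isotropic data both sides are continuous
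under uniform changes of $d_A$, $\partial_zd_A$ and $\Hp$. So all isotropic data
close enough to $\Lambda$CDM in this sense exclude $p\ge0$ as well.

\begin{center}
b) the sharp bound on the pressure
\end{center}

We now take flat $\Lambda$CDM data in units with $H_0=1$, so that
$H_F^2=\Om E^3+\OL$ with $\OL=1-\Om$ and $0<\Om<1$. By (C) and \eqref{shift},
every Stephani universe with these data has on the cone
\be
\label{rhop}
W=\Om E^3+\OL+\beta P,\qquad \frac{8\pi G}{3}p=-\OL-\beta P .
\ee
With $\delta=-w_0/(1+w_0)$, the condition $p\ge w_0\varrho$ reads
\be
\label{cond}
\OL+\beta P\le\delta\,\Om E^3 .
\ee
At $z=0$ this says $\beta\le\delta\Om-\OL$. Inserting this bound into
\eqref{cond} at a redshift where $P<0$, we obtain
\be
\label{T}
\delta\,\Om\ge\OL T(z),\qquad T\equiv\frac{1-P}{E^3-P}.
\ee
Conversely, if \eqref{T} holds for all $z>0$, then $\beta=\delta\Om-\OL$
satisfies \eqref{cond} everywhere.

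It remains to maximize $T$. We have $P_{,z}=-\chi H_{F,z}$,
$H_{F,z}=3\Om E^2/2H_F$ and $\Om(E^3-1)=H_F^2-1$. These give
\bea
T_{,z}&=&-\frac{3E^2F}{2(E^3-P)^2},\quad
F\equiv\chi\Big(H_F+\frac1{H_F}\Big)-2z,\nonumber\\
F_{,z}&=&(1-H_F^{-2})(\chi H_{F,z}-1).
\eea
The product $\chi H_{F,z}$ increases monotonically from zero to infinity. Hence
$F$ starts at zero, becomes negative, and then grows without bound. Its unique
positive root $z_c$ is the global maximum of $T$. At this point
\be
T=\frac{-P_{,z}}{3E^2-P_{,z}}=\frac{\Om\chi}{2H_F+\Om\chi}.
\ee
Equality in \eqref{T} at $z_c$ then corresponds to
\be
\label{wc}
w_c=-\frac{\OL\chi}{2H_F+\chi}\bigg|_{z_c},\quad
\beta_c=-\frac{2\OL H_F}{2H_F+\Om\chi}\bigg|_{z_c}.
\ee
If $P(z_c)<0$, the conditions \eqref{cond} at $0$ and $z_c$ force $w_0\le w_c$.
For $w_0=w_c$ they also force $\beta=\beta_c$.

We still have to look inside the cone. Let $-\OL\le\beta<0$ and $w=p/\varrho$.
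Since $P\le1$, Eq.~\eqref{rhop} gives $\varrho>0$ and $w\le0$ on the cone. On
each slice $\varrho+p\propto1/N=\psi$, so
\be
\label{inside}
1+w(\tau,\bx)=(1+w_{\rm cone})\left[1+\frac{|\beta|(\chi^2-|\bx|^2)}{4E}\right].
\ee
Thus $w$ is smallest on the cone. Moreover $H_F^2\ge\Om E^3$ implies
$\chi\le2(1-E^{-1/2})/\sqrt{\Om}$, whence $\chi^2/4E\le1/16\Om$. This bounds $w$
from above.

\medskip
\noindent{\bf (E)} \emph{The model \eqref{twin} with $\beta=\beta_c$ has exactly
the $\Lambda$CDM data. In the whole causal past of the observer it obeys
$\varrho>0$ and}
\be
\label{range}
w_c\le\frac p\varrho\le\frac{|\beta_c|}{16\,\Om}.
\ee
\emph{If $P(z_c)<0$, every other Stephani universe with these data on
$0\le z\le z_c$ has $p<w_c\varrho$ somewhere on that part of the light cone.}
\medskip

We check the condition $P(z_c)<0$ for $\Om=0.3$ in Sec.~\ref{numbers}.

\begin{center}
c) redshift drift and shift parameter
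\end{center}

Let the observer at the center of \eqref{twin} look at a fixed source at time
$\tau_o$. The redshift is
$1+z=\psi(\tau_o+\chi,\bx)/\psi(\tau_o,\mathbf{0})$ with $|\bx|=\chi$. Its rate
of change is $EH_0-H$, as found in Ref.~\cite{drift}. By \eqref{twin},
\be
\frac{\delta z}{\delta t}=EH_0-H_F+\tfrac12\beta\chi .
\ee
The drift at any one redshift $z>0$ therefore measures $\beta$. If it has the
Friedmann value as well, then $\beta=0$. By (C), the interior of the light cone
is then exactly the Friedmann model.

The choice $\beta=-\OL$ is of special interest. By \eqref{rhop} the observer
finds $p=0$ and the density parameter $\Om$ today. The coordinate distance to
decoupling is $\chi(z_{\rm dec})$. Hence the shift parameter
$\sqrt{\Om}\,\chi(z_{\rm dec})$ also has its $\Lambda$CDM value. This remains
true when radiation is added to $H_F$.

\begin{center}
d) baryon acoustic oscillations
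\end{center}

For the Models II with a central observer we can work directly with a few
measurements. As in Ref.~\cite{BDDPP}, the acoustic scale is taken to be a ruler
of fixed comoving length $r_d$. On the cone $r=\tau$ and $\psi=E(r)$. Transverse
BAO then measure $D_M=r$, and radial BAO measure $D_H=1/\Hp$, where
\be
\Hp=E_{,r}=H+\tfrac12\beta r .
\ee
Note that it is $\Hp$, and not $H$, which converts a radial separation into a
redshift interval. In particular $P=E-D_M/D_H$.

Take two redshifts $z_1<z_2$ and two redshifts $z_3<z_4$. With $\xi=1/E$, define
\bea
Z&=&\xi^3/D_H^2,\nonumber\\
I&=&\frac{\xi_1^2-\xi_2^2}{2}-\frac{(\xi_1-\xi_2)^2}{\ln(r_2/r_1)},\nonumber\\
L&=&2E_3D_{H,3},\qquad \Delta=r_4-r_3,\nonumber\\
K&=&r_3\Delta-\tfrac18L(r_3+r_4)-\tfrac1{40}L^2 .
\eea
The following statement is proved in the Appendix.

\medskip
\noindent{\bf (F)} \emph{Consider a Model II with any equation of state and
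$p\ge0$ on the light cone of its central observer. If $Z_1>Z_2$,
$P_2\ge0\ge P_3$ and $K>0$, then $\beta<0$ and}
\be
\label{two}
\frac{Z_1-Z_2}{3I}\le|\beta|\le
\frac{2E_3}{K}\left(1-\frac\Delta L-\sqrt{\frac{E_3}{E_4}}\right).
\ee

\subsection{Numerical results}
\label{numbers}

The numbers below come from the closed formulas above and Simpson's rule for
$\chi$. No fit or simulation is involved.

For $\Om=0.3$ the maximum of $d_A$ is at $z_m\simeq1.605$. By (D), every Stephani
universe with these data has there
\be
w=-\frac{\OL}{H_F^2(z_m)}\simeq-0.117 .
\ee
At $z=2$ one has $\chi=1.2095$ and $H_F=2.9665$, so $F=-0.004$ and
$F_{,z}=0.58$. It follows that
\be
z_c\simeq2.01,\quad w_c\simeq-0.118,\quad \beta_c\simeq-0.660 .
\ee
Since $P(z_c)\simeq-0.60$ is negative, the threshold $w_c$ is sharp. By
\eqref{range}, the extremal model has $-0.12<w<0.14$ in the whole causal past. It
therefore obeys the strong and dominant energy conditions there.

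\begin{table}
\caption{The model \eqref{twin} with $\Om=0.3$ and $\beta=-0.7$. We list
$w=p/\varrho$ on the light cone, from \eqref{rhop}, and at the center of the same
slice, from \eqref{inside}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccrr}
$z$&$\chi$&$w_{\rm cone}$&$w_{\rm center}$\\
\hline
0&0&0&0\\
0.5&0.441&$-0.051$&$-0.029$\\
1&0.771&$-0.095$&$-0.047$\\
1.5&1.019&$-0.114$&$-0.050$\\
2&1.209&$-0.121$&$-0.046$\\
3&1.484&$-0.117$&$-0.031$\\
5&1.816&$-0.095$&$-0.008$\\
10&2.204&$-0.056$&$0.017$\\
30&2.649&$-0.017$&$0.022$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows the model with $\beta=-\OL$. It matches the supernova
distances, BAO and shift parameter of $\Lambda$CDM exactly. The tabulated central
values of $w$ stay within about $0.05$ of dust, and $w\to0$ at early times. So
these probes do not require the rise to $w\simeq0.3$ found in Ref.~\cite{BDDPP}.
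That analysis used a restricted form of $w(a)$ and put $H$ in the BAO distance.
It also included drift data simulated from $\Lambda$CDM, which the present model
does not reproduce.

To evaluate \eqref{two} we use three DESI DR2 measurements \cite{DESI}, in units
of $r_d$:
\[
\begin{array}{cccc}
i&z_i&D_M&D_H\\
1&0.510&13.588\pm0.167&21.863\pm0.425\\
2&1.321&27.601\pm0.318&14.176\pm0.221\\
3&2.330&38.988\pm0.531&\phantom{0}8.632\pm0.101
\end{array}
\]
For the fourth point we take decoupling, $z_4\simeq1090$. The Planck values
$100\,\theta_*=1.04110$ and $r_*/r_d=144.43/147.09$ \cite{planck} give
$r_4=94.3$. The ratio $r_*/r_d$ rests on standard recombination, and we assign to
$r_4$ a generous error of $1\%$.

We find $P_2=0.37$, $P_3=-1.19$, $Z_1=6.076\times10^{-4}$,
$Z_2=3.980\times10^{-4}$, $I=0.0509$, $L=57.49$ and $K=1116$. The hypotheses of
(F) on the data are met, and $p\ge0$ would require
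\be
\label{conflict}
13.73\pm2.22\;\le\;10^4|\beta|r_d^2\;\le\;-1.05\pm1.55 .
\ee
The errors are propagated to first order. Within each bin we add the
contributions of $D_H$ and $D_M$ linearly, which covers any correlation between
them. They are $1.55+0.35$, $0.81+0.33$ and $0.66+0.56$ for $i=1,2,3$, while
$r_4$ contributes $0.95$. Different bins are added in quadrature. The lower bound
exceeds the upper one by $14.8\pm2.7$, that is, by more than five standard
deviations.

\section{Results and conclusions}
\label{conclusion}

In this paper we have solved the inverse problem for the general Stephani
universe. The distance and the radial expansion rate fix the spacetime inside the
light cone up to the single deformation \eqref{deform}. For flat Friedmann data
the solutions are exactly the Models II. The subclass examined in
Ref.~\cite{BDDPP} is thus the only candidate, and nothing is gained by moving the
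observer or giving up spherical symmetry.

Pressure gradients cannot remove the need for negative pressure, because
$\varrho$ and $p$ are both measurable at the maximum of the angular diameter
distance. They can, however, reduce the amount needed. In $\Lambda$CDM with
$\Om=0.3$, the ratio of total pressure to total density reaches $-0.7$ today. In
a Stephani universe with the same data it can be kept at or above
$w_c\simeq-0.118$, and this value cannot be improved. The distinction which
remains is the redshift drift, which differs by $\beta\chi/2$.

These results have some limits. The threshold $w_c$ refers to exact $\Lambda$CDM
data, and for other data one should use \eqref{max} or \eqref{sum}. The
comparison with DESI concerns only the centrally observed Models II. The bounds
\eqref{range} hold in the causal past of the observer and fail far outside it,
where $p\to-\varrho$. Finally, we have assumed comoving sources, and we have not
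addressed the microphysics of the fluid or the growth of structure. The extremal
model shows that the bound is sharp, but we do not claim that it is a realistic
cosmology.

\appendix

\section{Bounds on $\beta$ for Models II with non-negative pressure}

Every Model II is of the form \eqref{twin} for some function $E$. On the cone
$P=E-rE_{,r}$, $W=E_{,r}^2+\beta P$, and \eqref{focus} gives
$4\pi G(\varrho+p)=EE_{,rr}$. Hence $p\ge0$ is equivalent to
\be
\label{A1}
\tfrac23EE_{,rr}-E_{,r}^2\ge\beta P .
\ee

For the lower bound, note that $Z=E_{,r}^2/E^3$. Multiplying \eqref{A1} by
$3E_{,r}/E^4$ and integrating, we get
\be
Z_1-Z_2\le-3\beta\int_1^2\frac{P}{E^4}\,dE .
\ee
The integral is positive because $P$ decreases and $P_2\ge0$. So $Z_1>Z_2$
implies $\beta<0$. Furthermore
\be
\int_1^2\frac{P}{E^4}\,dE=\frac{\xi_1^2-\xi_2^2}{2}-\int_1^2r\,\xi_{,r}^2\,dr\le I ,
\ee
since $(\xi_1-\xi_2)^2\le\ln(r_2/r_1)\int_1^2r\xi_{,r}^2dr$ by the Cauchy-Schwarz
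inequality. This proves the first half of \eqref{two}.

For the upper bound put $u=E^{-1/2}$. With $\beta<0$, Eq.~\eqref{A1} becomes
\be
\label{A4}
u_{,rr}\le\tfrac34|\beta|u^5P
=\tfrac12|\beta|\left[\tfrac32u^3+r(u^3)_{,r}\right].
\ee
For $r\ge r_3$ we have $P\le0$, so $u$ is concave and lies below its tangent at
$r_3$:
\be
\label{A5}
0<\frac{u}{u_3}\le1-\frac{r-r_3}{L}.
\ee
In particular $\Delta<L$. We multiply \eqref{A4} by $r_4-r$ and integrate by
parts from $r_3$ to $r_4$:
\be
u_4-u_3+u_3\frac\Delta L\le\frac{|\beta|}{2}
\left[\int_3^4\frac{r+r_4}{2}\,u^3dr-r_3u_3^3\Delta\right].
\ee
Inserting \eqref{A5} and extending the integration to $r_3+L$, we bound the
integral by $u_3^3[L(r_3+r_4)/8+L^2/40]$. The right-hand side is therefore at
most $-\frac12|\beta|u_3^3K$. Dividing by $u_3$ gives the second half of
\eqref{two}.

\end{document}
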